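\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Primitive contractions of Calabi--Yau threefolds]{Primitive contractions of Calabi--Yau threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without computer algebra, of G.~Kapustka's construction of Calabi--Yau threefolds with Picard group of rank $1$, and of his theorem on the exceptional divisors of primitive contractions of type II. The Picard number is read off from one exact sequence. The smoothing is obtained by attaching a del Pezzo threefold.
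\end{abstract}

\section{Introduction}

Calabi--Yau threefolds with Picard group of rank $1$ are hard to produce once the complete intersections have been listed. In \cite{K1} Kapustka obtained several of them from a diagram
$$X'\xleftarrow{\ f\ }X\xrightarrow{\ \varphi\ }Y\rightsquigarrow Y_t .$$
Here $X'$ is a general Calabi--Yau complete intersection through a del Pezzo surface $D$, and $f$ is a small resolution. The map $\varphi$ is a primitive contraction of type II, that is, a birational morphism onto a normal projective variety which has relative Picard number $1$ and contracts a divisor, namely $D$, to a point. Finally $Y_t$ is a smoothing of $Y$. Our first aim is a simpler proof of his result \cite[Thms.~2.2, 2.3 and Table~1]{K1}, which we state as follows.

\begin{thm}\label{main}
Fix a row of Table \ref{tab}. Let $D$ be a smooth del Pezzo surface of degree $d$ (a quadric if $d=8$), embedded as in Sections \ref{proj}--\ref{weighted}, and let $X'\supset D$ be a general complete intersection of the given type, with hyperplane class $H$. Put $m=2$ if $d=8$ and $m=1$ otherwise.
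\begin{enumerate}
\item The singularities of $X'$ are $\delta$ nodes. There is a projective small resolution $X$ to which $D$ lifts isomorphically, and $\Pic X=\ZZ H\oplus\ZZ D$.
\item A multiple of $mH+D$ defines a primitive contraction $X\to Y$ of type II with exceptional divisor $D$. In Nos.~1--17 the system $|mH+D|$ itself does so.
\item The threefold $Y$ is smoothable, in two different ways if $d=6$, to Calabi--Yau threefolds $Y_t$ with $\Pic Y_t=\ZZ H_t$ and with the invariants in the table. In Nos.~1--13 the generator $H_t$ is very ample. In Nos.~18, 19, 20 both $Y$ and $Y_t$ are complete intersections, of types $Y_{2,6}\subset\PP(1^5,3)$, $Y_{2,4}\subset\PP^5$, $Y_5\subset\PP^4$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{Here $\chi$ is the Euler number, and $\chi_0$ is that of a smooth complete intersection of the same type as $X'$.}\label{tab}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
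No&$d$&$X'$&$\chi_0$&$\delta$&$\chi(Y_t)$&$H_t^3$&$h^0(H_t)$\\ \hline\hline
1&4&$X'_{2,2,2,2}\subset\PP^7$&$-128$&12&$-120$&20&9\\
2&5&&&18&$-102$&21&9\\
3, 4&6&&&24&$-84,\ -86$&22&9\\
5&7&&&30&$-72$&23&9\\ \hline
6&4&$X'_{2,2,3}\subset\PP^6$&$-144$&16&$-128$&16&8\\
7&5&&&23&$-108$&17&8\\
8, 9&6&&&30&$-88,\ -90$&18&8\\ \hline
10&5&$X'_{1,2,2}\subset G(2,5)$&$-120$&15&$-100$&25&10\\
11&5&$X'_{1,1,3}\subset G(2,5)$&$-150$&20&$-120$&20&9\\
12, 13&6&$X'_{1,1,1,1,2}\subset G(2,6)$&$-116$&16&$-88,\ -90$&34&12\\ \hline
14&8&$X'_{5}\subset\PP^4$&$-200$&24&$-156$&6&5\\
15&8&$X'_{3,3}\subset\PP^5$&$-144$&16&$-116$&10&6\\
16&8&$X'_{2,2,3}\subset\PP^6$&$-144$&14&$-120$&13&7\\
17&8&$X'_{2,2,2,2}\subset\PP^7$&$-128$&12&$-108$&17&8\\ \hline
18&1&$X'_{6,3}\subset\PP(1^4,2,3)$&$-204$&4&$-256$&4&5\\
19&2&$X'_{4,3}\subset\PP(1^5,2)$&$-156$&8&$-176$&8&6\\
20&2&$X'_{6}\subset\PP(1^4,2)$&$-204$&20&$-200$&5&5\\ \hline
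\end{tabular}
\end{table}

The table corrects $\delta$ and $\chi(Y_t)$ in Nos.~12, 13 and 17 (see Remarks \ref{r17} and \ref{r12}). It also determines $H_t^3$ in Nos.~6 and 14--17, where \cite{K1} leaves two possible values.

In \cite{K1} the Picard group is found from the Lefschetz theorem of Ravindra and Srinivas \cite{RS}, after a study of syzygies and of the fibres of a rational map. The contraction is constructed with the help of a computer, and the smoothing comes from Gross's theorem \cite[Thm.~5.8]{Gr}. The sequel \cite{K2} replaces the computer calculations by liaison, but keeps the other two ingredients. Some of the threefolds are rebuilt by bilinkage in \cite{CGKK}, with smoothness checked by computer. A general smoothing criterion, resting on unobstructedness theorems, has recently been given in \cite{Wu}.

We need none of these results, and one argument serves for all the rows. It has two main steps. First, the bound $h^{1,1}(X)\le2$ follows by restricting the Jacobian matrix of $X'$ to $D$. Second, we glue a del Pezzo threefold $V$ to $X$ along $D$. The same bound shows that $X\cup V$ is a smooth point of a Hilbert scheme and is smoothable. This gives the smoothing of $Y$ together with its Picard group and Euler number. The tools are the classical theorems of Bertini, Lefschetz and Kodaira--Nakano.

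Several ideas are borrowed. The proof of nodality is a known one (cf.~\cite{DH}, \cite{Th}). Relating the Picard number to the conditions imposed by the nodes is the idea of the defect (see \cite{F2}, \cite{Cy}). The section $s$ in Theorem \ref{contr} is the unprojection variable of Kustin and Miller (see \cite{PR}). For smoothings of normal crossing varieties and their Picard groups we follow \cite{F1}, \cite{CLM}, \cite{KN}, \cite{L}. Del Pezzo threefolds appear as local models of type II transitions in \cite{LWW}.

The same arguments, without the smoothing, give the other main result of Kapustka's paper, \cite[Thm.~2.5]{K1}.

\begin{thm}\label{second}
Let $D$ be a Gorenstein del Pezzo surface of one of the following kinds:
\begin{enumerate}
\item normal with at most rational double points, and not $\PP^2$ blown up in one point;
\item a cone over an elliptic curve, of degree at most $3$;
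\item nonnormal of degree $7$, with normalization a smooth rational ruled surface.
\end{enumerate}
Then $D$ is the exceptional divisor of a primitive contraction of type II of a smooth Calabi--Yau threefold.
\end{thm}

The surface excluded here was later realized in \cite{K2}.

We work over $\mathbb{C}$ and use the standard models of irreducible Gorenstein del Pezzo surfaces (\cite[Thm.~4.4]{HW}, \cite[Cor.~4.10]{R}). Such a surface has $H^1(\omega_D^k)=0$ for all $k$. For $d=1,2,3$ it is respectively a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$ or a cubic in $\PP^3$, missing the singular points of the ambient space. For $d\ge4$ it is a projectively normal surface in $\PP^d$ with ideal generated by quadrics.

\section{Nodal threefolds}

We begin with a local normal form. It contains \cite[Thm.~2.1]{K1}.

\begin{thm}\label{nodal}
Let $A=A_0$ be a projective variety of dimension $r+3$ with finitely many singular points, and let $D\subset A\setminus\Sing A$ be a surface. For $i=1,\dots,r$ let $A_i\subset A_{i-1}$ be the zero scheme of a general member $F_i$ of a space of sections generating $\mathcal{I}_{D|A_{i-1}}\otimes L_i$, where $L_i$ is a line bundle. Then $X'=A_r$ misses $\Sing A$ and is smooth outside $D$. At a singular point of $X'$ where $D$ is smooth, $A_{r-1}$ is smooth and has local coordinates $u,v,a,b$ in which
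\begin{equation}\label{local}
D=\{u=v=0\},\qquad X'=\{au+bv=0\}.
\end{equation}
Moreover, $X'$ is smooth at any prescribed point where $D$ has embedding dimension $3$.
\end{thm}

\begin{proof}
Outside $D$ this is the Bertini theorem. Suppose that $A_{i-1}$ is smooth along the smooth locus of $D$. There $dF_i$ is a general member of a space of sections generating the bundle $N^*_{D|A_{i-1}}\otimes L_i$, of rank $r+2-i$. If $i<r$ the rank exceeds $2$, so $dF_i$ has no zeros and $A_i$ is again smooth. If $i=r$ the zeros are transversal. At such a zero write $D=\{u=v=0\}$ and $F_r=au+bv$. Then $dF_r|_D=a\,du+b\,dv$, and transversality says that $a,b$ are local coordinates on $D$. This is \eqref{local}.

At a point of embedding dimension $3<\dim A_{i-1}$, some local equation of $D$ in $A_{i-1}$ has nonzero differential. Hence so does the general $F_i$, and the last claim follows by induction.
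\end{proof}

From now on $A$ is a projective space, a Grassmannian or a weighted projective space, and $H$ is the class of $\OO(1)$. The surface $D$ is a del Pezzo surface of degree $d$ with $\omega_D=\OO_D(-m)$, smooth until Section \ref{singular}. The $F_i$ are general forms of degrees $e_i$ vanishing on $D$, where $K_A=-(\sum e_i)H$. We assume the following conditions, which are checked in Sections \ref{proj}--\ref{weighted}.
\begin{itemize}
\item[(A)] The forms of degree $e_i$ vanishing on $D$ generate $\mathcal{I}_{D|A_{i-1}}(e_i)$, so that Theorem \ref{nodal} applies.
\item[(B)] For all $k$, $H^1(\OO_D(k))=0$ and every section of $\OO_D(k)$ is the restriction of a form.
\item[(C)] $H^1(T_A|_D)=0$ and $h^2(T_A|_{X'})\le1$.
\end{itemize}
As $X'$ is a complete intersection, $\omega_{X'}$ is trivial, $H^1(\OO_{X'}(k))=H^2(\OO_{X'}(k))=0$, and the sections of $\OO_{X'}(k)$ are forms. Also $\Pic X'=\ZZ H$ by the classical Grothendieck--Lefschetz theorem, which allows singular complete intersections (\cite[Exp.~XI, XII]{SGA}; see \cite[Thm.~3.7]{Mo} for the weighted case).

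Let $f\colon X\to X'$ be the blow up of the fractional ideal $\OO_{X'}(D)$. At a node, multiplication by $v$ identifies this sheaf with the ideal $(v,a)$. So $X$ has two charts there:
\begin{equation}\label{charts}
(u,v,\alpha)\ \text{ with }\ a=\alpha v,\ b=-\alpha u;\qquad
(a,b,\beta)\ \text{ with }\ v=\beta a,\ u=-\beta b.
\end{equation}
Thus $X$ is a projective small resolution, and $K_X=0$. The strict transform of $D$ is $\{\beta=0\}$. It maps isomorphically onto $D$, and we denote it by the same letter. It meets each of the $\delta$ exceptional lines transversally in one point. We write $C$ for the union of these lines and $\sigma$ for an equation of $D$ on $X$. By adjunction $\OO_D(D)=\omega_D$. Since nodes are rational singularities, pulling back a vector bundle from $X'$ preserves its cohomology. In particular $X$ is a Calabi--Yau threefold.

\subsection{Contracting the del Pezzo surface}

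\begin{thm}\label{pic}
We have $h^{1,1}(X)=2$ and $\Pic X=\ZZ H\oplus\ZZ D$.
\end{thm}

\begin{proof}
The Jacobian matrix of $F_1,\dots,F_r$ gives an exact sequence
\begin{equation}\label{four}
0\to T_X\to f^*T_A\to\bigoplus_i\OO_X(e_i)\to\OO_C\to0 .
\end{equation}
Indeed, outside $C$ this is the normal bundle sequence. Near $C$ the differentials $dF_1,\dots,dF_{r-1}$ are independent, and on their common kernel $dF_r$ has components $a,b,u,v$. By \eqref{charts} these generate the ideal of $C$, so the cokernel is $\OO_C$. As $\OO_C$ has projective dimension $2$, the kernel is locally free. It agrees with $T_X$ outside codimension $2$, hence everywhere.

Since $\sigma$ is not a zero divisor on $\OO_C$, the sequence stays exact on $D$. Let $J$ be the image of the middle map. Then $H^1(J)$ and $H^1(J|_D)$ are the cokernels of
$$\bigoplus H^0(\OO_X(e_i))\to H^0(\OO_C)\quad\text{and}\quad\bigoplus H^0(\OO_D(e_i))\to H^0(\OO_{C\cap D}).$$
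Both targets are $\mathbb{C}^\delta$, and by (B) the two maps have the same image. So $h^1(J)=h^1(J|_D)$. Using Serre duality and (C) we get
\begin{align*}
h^{1,1}(X)=h^2(T_X)&\le h^2(f^*T_A)+h^1(J|_D)\\
&\le 1+h^1(T_A|_D)+h^2(T_X|_D)=1+h^0(\Omega_X|_D\otimes\omega_D).
\end{align*}
Now $\Omega_X|_D\otimes\omega_D$ is an extension of $\Omega_D\otimes\omega_D$ by $\OO_D$. The former sheaf has no sections, because $-K_D$ is effective and $D$ has no holomorphic $1$-forms. Therefore
\begin{equation}\label{one}
h^0(\Omega_X|_D\otimes\omega_D)\le1,
\end{equation}
and $h^{1,1}(X)\le2$.

The effective divisor $D$ is not numerically proportional to $H$, since $D|_D=-mH|_D$. Hence $H$ and $D$ span $H^{1,1}(X)$. Consequently any $M\in\Pic X$ has the same degree $k$ on all the exceptional lines. Then $M-kD$ descends to $X'$, so it is a multiple of $H$.
\end{proof}

\begin{thm}\label{contr}
Put $L=mH+D$. Then $L$ is semiample, and $X\to Y=\Proj\bigoplus_k H^0(kL)$ is a primitive contraction of type II with exceptional divisor $D$. We have $H^1(kL)=0$ for $k\ge0$, and
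$$L^3=m^3\deg X'+d,\qquad h^0(L)=h^0(\OO_{X'}(m))+1 .$$
If $A$ is a projective space or a Grassmannian, then $|L|$ embeds $Y$ as a projectively normal threefold.
\end{thm}

\begin{proof}
The bundle $L|_D$ is trivial and $H^1(X,mH)=0$. So $H^0(L)=\mathbb{C}s\oplus\sigma H^0(mH)$, where $s$ has no zeros on $D$. For suitable $k$, the section $s^k$ and the products of $\sigma^k$ with forms of degree $km$ have no common zero. Thus $L$ is semiample.

A curve not contained in $D$ has $H\ge0$ and $D\ge0$ on it, and one of these is positive, since the curves with $H=0$ are the exceptional lines. So $X\to Y$ contracts $D$ to a point and is an isomorphism elsewhere. It is primitive by Theorem \ref{pic}. As $L|_D$ is trivial, $L^3=L\cdot(mH)^2=m^3\deg X'+d$.

For $1\le j\le k$ consider
$$0\to\OO_X(kmH+(j-1)D)\xrightarrow{\sigma}\OO_X(kmH+jD)\to\OO_D((k-j)m)\to0 .$$
By (B), the last sheaf has no $H^1$, and each of its sections is the restriction of $s^jg$ for a form $g$. Induction on $j$ gives $H^1(kL)=0$, and shows that $H^0(kL)$ is spanned by the sections $s^j\sigma^{k-j}g$ with $0\le j\le k$ and $\deg g=(k-j)m$. If the coordinate ring of $A$ is generated in degree $1$, these are polynomials in the elements of $H^0(L)$.
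\end{proof}

\begin{rem}
The sequence \eqref{four} also counts the nodes. Restrict it to $D$ and take $\ch_2$. Since $\ch_2(T_X|_D)=K_D^2-\chi(D)=2d-12$, we find
\begin{equation}\label{delta}
\delta=2d-12+\frac{d}{2m^2}\sum e_i^2-\ch_2(T_A)\cdot D .
\end{equation}
Passing from a smoothing of $X'$ to $X$ replaces $\delta$ three-spheres by two-spheres, so $\chi(X)=\chi_0+2\delta$.
\end{rem}

\subsection{Smoothing the image}

Let $V$ be a smooth projective threefold containing $D$ as an ample divisor with $-K_V=2D$. If $m=1$ we put $H_V=D$. If $D$ is a quadric we take $V=\PP^3$ and let $H_V$ be a plane. In both cases $mH_V=D$ and $H_V|_D=H|_D$.

Such a $V$ exists for every surface in Theorem \ref{main}. For $d\le4$ add a variable to the equations of $D$. For $d=5,6,7$ the surface is unique, and we take a linear section of $G(2,5)$ for $d=5$, either $(\PP^1)^3$ or a divisor of type $(1,1)$ in $\PP^2\times\PP^2$ for $d=6$, and the blow up of $\PP^3$ in a point for $d=7$. The Euler numbers are as follows.
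$$\begin{array}{c|ccccccc}
d&1&2&4&5&6&7&8\\ \hline
\chi(V)&-38&-16&0&4&8\text{ or }6&6&4
\end{array}$$

\begin{thm}\label{smooth}
For each such $V$, the threefold $Y$ has a smoothing by Calabi--Yau threefolds $Y_t$ with $\Pic Y_t=\ZZ H_t$, where $mH_t$ specializes to $L$, and
\begin{equation}\label{inv}
\chi(Y_t)=\chi(X)+\chi(V)-2\chi(D),\quad (mH_t)^3=L^3,\quad h^0(mH_t)=h^0(L).
\end{equation}
If $|L|$ embeds $Y$, then $mH_t$ is very ample.
\end{thm}

\begin{proof}
Glue $X$ and $V$ along $D$ to a normal crossing variety $S$ (see \cite[Thm.~5.4]{Fe} for the gluing). The class $mH+L$ on $X$ is ample, being semiample and positive on every curve. It agrees on $D$ with the ample class $D$ on $V$, so $S$ is projective. Embed $S\subset\PP^n$ by a power of the glued bundle for which $H^1(\OO_S(1))=0$.

\emph{Smoothing $S$.} The Euler and normal sequences give exact sequences
$$0\to E\to\OO_S(1)^{n+1}\to N_S\to T^1_S\to0,\qquad 0\to\OO_S\to E\to T_S\to0 .$$
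Here $T^1_S=\mathcal{E}xt^1(\Omega_S,\OO_S)\simeq N_{D|X}\otimes N_{D|V}$ by \cite[\S2]{F1}, and this bundle is $\OO_D$. We claim that $H^2(E)=0$.

In local coordinates with $S=\{xy=0\}$, the sheaf $T_S$ is generated by $x\partial_x$, $y\partial_y$, $\partial_z$, $\partial_w$. So it maps onto $T_X(-\log D)$ with kernel $T_V(-D)$. Hence $E$ maps onto the extension $E_X$ of $T_X(-\log D)$ by $\OO_X$ pulled back from the Euler sequence, and the kernel is an extension of $T_V(-D)$ by $\OO_V(-D)$. The Kodaira--Nakano theorem gives
$$H^2(\OO_V(-D))=0,\qquad H^2(T_V(-D))=H^1(\Omega_V(-D))^*=0 .$$
The class of the extension $E_X$ is $c_1(\OO_S(1)|_X)$, a multiple of $mH+L$. By the residue sequence, $H^1(\Omega_X(\log D))=H^1(\Omega_X)/\langle D\rangle$. Thus Serre duality and Theorem \ref{pic} give
$$H^2(E_X)^*=H^1(E_X^*)=H^1(\Omega_X)/\langle D,\,mH+L\rangle=0 .$$
This proves the claim.

It follows that the kernel of $N_S\to T^1_S$ has no $H^1$. So $H^1(N_S)=0$, and $H^0(N_S)\to H^0(T^1_S)=\mathbb{C}$ is onto. As $S$ is a local complete intersection, the Hilbert scheme is smooth at $[S]$. Take a small disc $\Delta$ in it through $[S]$ whose tangent vector maps to $1\in\mathbb{C}$. The resulting family $\pi\colon\mathcal{S}\to\Delta$ has local equation $xy=t$ along $D$. Therefore $\mathcal{S}$ and the fibres $Y_t$, $t\ne0$, are smooth. We shrink $\Delta$ whenever necessary.

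\emph{Line bundles.} The sheaf $\OO_V(-D)$ has no cohomology, by Kodaira vanishing and $K_V=-2D$. So a line bundle on $S$ which is trivial on $V$ has the same cohomology as its restriction to $X$. In particular $H^1(\OO)=H^2(\OO)=0$ on $S$, hence on $Y_t$ and on $\mathcal{S}$. Thus $\Pic\mathcal{S}=H^2(\mathcal{S},\ZZ)=H^2(S,\ZZ)$ is the group of pairs of classes on $X$ and $V$ that agree on $D$.

Since $X+V\sim0$ on $\mathcal{S}$, the divisor $V$ corresponds to the pair $(D,-D)$. By adjunction so does $K_{\mathcal{S}}$. Hence $K_{Y_t}=0$. Let $\mathcal{H}$ correspond to $(H,H_V)$, and put $H_t=\mathcal{H}|_{Y_t}$. Then $\mathcal{L}=m\mathcal{H}+V$ corresponds to $(L,0)$ and restricts to $mH_t$ on $Y_t$. In particular $(mH_t)^3=L^3>0$.

\emph{Topology.} As in any such degeneration \cite{Cl}, $Y_t$ is obtained from $X\setminus D$ and $V\setminus D$ by identifying punctured tubular neighbourhoods of $D$. Their common part retracts onto the circle bundle $M$ of $N_{D|V}$. This gives $\chi(Y_t)$. With integer coefficients, the Gysin sequences give $H^1(M)=0$ and
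\begin{gather*}
H^2(X\setminus D)=H^2(X)/\ZZ D=\ZZ H,\\
H^2(V\setminus D)=H^2(V)/\ZZ D,\qquad H^2(M)=H^2(D)/\ZZ D|_D .
\end{gather*}
By the Lefschetz hyperplane theorem $H^2(V)\to H^2(D)$ is injective, hence so is $H^2(V\setminus D)\to H^2(M)$. The Mayer--Vietoris sequence now shows that $H^2(Y_t)$ injects into $H^2(X\setminus D)=\ZZ H$. As $H_t$ maps to $H$, we obtain $\Pic Y_t=\ZZ H_t$. Since $H_t^3>0$, this generator is ample.

\emph{Contracting $V$.} For $k\ge0$ we have $H^1(S,k\mathcal{L})=H^1(X,kL)=0$. So $\pi_*(k\mathcal{L})$ is locally free with fibre $H^0(X,kL)$ at $0$. In particular $h^0(mH_t)=h^0(L)$, and a multiple of $\mathcal{L}$ is base point free. Then $\Proj_\Delta\bigoplus_k\pi_*(k\mathcal{L})$ is a flat family with central fibre $Y$ and other fibres $Y_t$. If the sections of $\mathcal{L}$ embed the central fibre, they embed the nearby ones.
\end{proof}

For $d=6$ the two choices of $V$ give different values of $\chi(Y_t)$, hence different smoothings. To finish the proof of Theorem \ref{main} it remains to check (A)--(C), to evaluate \eqref{delta} and \eqref{inv}, and to identify Nos.~18--20.

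\subsection{Embeddings in projective spaces}\label{proj}

In Nos.~1--9 we embed $D$ anticanonically in a linear subspace of $A$. In Nos.~14--17 we take a quadric in a linear $\PP^3\subset A$. Then (B) holds. So does (A), because the ideal of $D$ is generated in degrees at most $2$ and all $e_i\ge2$.

Condition (C) follows from the Euler sequence
\begin{equation}\label{euler}
0\to\OO\to\bigoplus_j\OO(w_j)\to T_A\to0,
\end{equation}
where for now all the weights $w_j$ are $1$. Indeed, $H^1(\OO_D(w_j))=H^2(\OO_D)=0$, while $H^2(\OO_{X'}(w_j))=0$ and $h^3(\OO_{X'})=1$. The same sequence turns \eqref{delta} into
\begin{equation}\label{deltaw}
\delta=2d-12+\frac{d}{2m^2}\Big(\sum e_i^2-\sum w_j^2\Big).
\end{equation}
For example, four quadrics with $m=1$ give $\delta=6d-12$, $\chi(Y_t)=14d-176+\chi(V)$, $H_t^3=16+d$ and $h^0(H_t)=9$.

In Nos.~14--17 we get $H_t^3=\deg X'+1$ and $h^0(2H_t)=16,22,27,33$. The values of $h^0(H_t)$ follow from the Riemann--Roch identity $h^0(2H_t)=2h^0(H_t)+H_t^3$.

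\begin{rem}\label{r17}
For No.~17, \cite{K1} lists $13$ nodes and $\chi=-106$. The value $12$ can also be seen directly. Three of the four quadrics may be taken to contain $\PP^3$. The nodes are the points of $D$ where the corresponding $3\times4$ matrix of linear forms drops rank, and this happens along a sextic curve in $\PP^3$. The value $\chi=-108$ agrees with \cite[Table~1, No.~4]{CGKK}.
\end{rem}

\subsection{Embeddings in Grassmannians}\label{grass}

Let $U$ be the tautological subbundle on $A=G(2,n)$. The quintic del Pezzo surface is a transversal linear section of $G(2,5)$. If $\mathbb{C}^6=W\oplus W'$ with both summands of dimension $3$, the Pl\"ucker quadrics restrict on $\PP(W\otimes W')$ to the $2\times2$ minors, which define $\PP^2\times\PP^2$. The sextic del Pezzo surface is a transversal linear section of this fourfold. In both cases $D$ is anticanonically embedded and is cut out in $A$ by linear forms, so (A) and (B) hold.

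We check (C). By Serre duality $h^2(T_A|_{X'})=h^1(\Omega_A|_{X'})$. Nakano's theorem gives $H^{1+j}(\Omega_A(-k))=0$ for $k>0$ and $j\le r$. So the Koszul resolution of $\OO_{X'}$ shows that $h^1(\Omega_A|_{X'})\le h^1(\Omega_A)=1$.

For $n=5$ the bundle $T_A|_D$ is an extension of $\OO_D(1)^4$ by $T_D$, and $H^1(T_D)=0$ because $D$ is rigid. For $n=6$ we have $U^*|_D=\OO(h_1)\oplus\OO(h_2)$, where $h_1,h_2$ are pulled back from the two planes. We use
$$0\to U^*\otimes U\to(U^*)^{n}\to T_A\to0 .$$
Here $H^1(\OO_D(h_i))=0$, and $H^2(\OO_D(h_i-h_j))=0$ because $K_D-h_i+h_j$ has negative degree. Thus $H^1(T_A|_D)=0$ in both cases.

The last sequence also gives $\ch_2(T_A)=(\frac n2-1)H^2-(n-4)c_2(U)$. On $G(2,5)$ we have $c_2(U)\cdot D=\deg G(2,4)=2$, and on $G(2,6)$ we have $c_2(U)\cdot D=h_1h_2=2$. So $\ch_2(T_A)\cdot D$ equals $11/2$ and $8$ respectively, and \eqref{delta} yields $\delta=15,20,16$. The numbers $\chi_0$ can be found in \cite{BCKS}.

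\begin{rem}\label{r12}
For Nos.~12 and 13, \cite{K1} lists $12$ nodes and $\chi=-96,-98$. As a check, on the smooth fourfold $A_{r-1}$ we have $\delta=c_2(N_D^*(2))=D^2+12$, and $D^2>0$ by the Hodge--Riemann relations. So $\delta=12$ is impossible. The corrected invariants $H_t^3=34$, $c_2\cdot H_t=76$, $\chi=-88$ of No.~12 also occur in \cite[App.~B.6]{Sch}.
\end{rem}

\subsection{Embeddings in weighted projective spaces}\label{weighted}

In Nos.~18, 19, 20 the ideal of $D$ is $(x_1,x_2,g_6)$, $(x_1,x_2,g_4)$ and $(x_1,g_4)$ respectively. Here the $x_i$ are variables of weight $1$, and $g_6$, $g_4$ are the equations of the standard models. Condition (B) holds because $D$ is a complete intersection. The sequence \eqref{euler} is valid on $A\setminus\Sing A$, so (C) and \eqref{deltaw} follow as before.

For (A), note that $\OO(2)$ and $\OO(5)$ are generated by sections outside $\Sing A$, as is $\OO(3)$ in No.~19. The form $g_6$ or $g_4$ does not vanish at the singular points. Hence $\mathcal{I}_D(e_1)$ is generated by sections. In Nos.~18 and 19 the ideal of $D$ on $A_1$ is $(x_1,x_2)$, which gives (A) for $e_2=3$.

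It remains to identify $Y$. In each case $D=\{p=q=0\}$ and $X'=\{ap+bq=0\}$ in $A_{r-1}$, where $p=x_1$ and $b$ is a general quadric. In Theorem \ref{contr} we may take $s=\sigma a/q=-\sigma b/p$. By its proof, the ring $\bigoplus H^0(kL)$ is a quotient of the coordinate ring of $A_{r-1}$, with $s$ adjoined, by the relations
$$sq=a,\qquad sp=-b .$$
Outside $p=q=0$ these equations define a graph over $X'\setminus D$. On $p=q=0$ they define finitely many lines. So they define an integral complete intersection threefold, which must be $Y$. The second relation eliminates the variable of weight $2$, and leaves the types stated in Theorem \ref{main}. Generators and relations of a graded complete intersection lift to any flat graded deformation, here to $\bigoplus\pi_*(k\mathcal{L})$. So $Y_t$ has the same type. This completes the proof of Theorem \ref{main}.

\subsection{Singular del Pezzo surfaces}\label{singular}

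\begin{proof}[Proof of Theorem \ref{second}]
If $d=9$, $8$ or $3$, then $D$ is a plane, a quadric (possibly a cone) or a cubic in $\PP^3\subset\PP^4$, with $m=3,2,1$ respectively. We take for $X'$ a quintic. If $4\le d\le7$ we take four quadrics in $\PP^7$. If $d=1$ or $2$ we take the types of Nos.~18 and 20. The verification of (A)--(C) given above applies unchanged.

In the construction of $X$ and in the proofs of Theorems \ref{pic} and \ref{contr}, the smoothness of $D$ was used only twice: to know that all singular points of $X'$ have the form \eqref{local}, and to get \eqref{one}. So it is enough to prove \eqref{one} and to show that $X'$ is smooth along $\Sing D$.

If $D$ is normal, it has finitely many singular points, all of embedding dimension $3$. So $X'$ is smooth there by Theorem \ref{nodal}.

Let $D$ be nonnormal. By Reid's classification \cite[1.3 and Thm.~1.5]{R}, it is the projection of a scroll of degree $7$ in $\PP^8$ from a point $P$. The scroll is the join of a conic and a quintic, with $P$ in the plane of the conic, or the join of a line and a sextic, with $P$ in the plane of that line and a ruling. In both cases $P$ is not on the scroll. In suitable coordinates $D$ is therefore parametrized by one of
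\begin{align*}
&x=\lambda u^2,&&z=\lambda v^2,&&y_i=\mu u^{5-i}v^i\quad(0\le i\le5);\\
&x=\lambda u,&&z=\lambda v-\mu u^6,&&y_i=\mu u^{6-i}v^i\quad(1\le i\le6).
\end{align*}
The singular locus is the line $\ell$ where all $y_i$ vanish. At a general point of $\ell$ there are two smooth branches with distinct tangent planes. The ideal of $D$ contains, respectively, the four quadrics
$$xy_{i+2}-zy_i\quad(0\le i\le3),\qquad\qquad xy_{i+1}-zy_i-y_1y_{i-1}\quad(2\le i\le5).$$
Along $\ell$ their differentials are $x\,dy_{i+2}-z\,dy_i$, respectively $x\,dy_{i+1}-z\,dy_i$. These are independent at every point of $\ell$. As $\ell$ is complete, this condition is open, so the general $X'$ is smooth along $\ell$.

Finally we prove \eqref{one}. Let $\theta\in H^0(\Omega_X|_D\otimes\omega_D)$, and let $\nu\colon\tilde D\to D$ be a resolution. The section of $\Omega_{\tilde D}\otimes\nu^*\omega_D$ induced by $\theta$ is zero. Otherwise, since $h^0(\omega_D^{-1})\ge2$, it would give two independent $1$-forms on $\tilde D$, which is rational or ruled over an elliptic curve. Hence $\theta=g\,d\sigma$ for a function $g$ regular on the smooth locus of $D$. If $D$ is normal, $g$ is constant.

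If $D$ is nonnormal, write $\sigma=\xi\eta$ near a general point of $\ell$. Then $\theta=g\eta\,d\xi+g\xi\,d\eta$, so $g\xi$ is regular on $D$. It vanishes on the branch $\xi=0$, hence on $\ell$, so on the branch $\eta=0$ it is divisible by $\xi$. Thus $g$ is regular on that branch, and by symmetry on the other one. So $g$ has no poles on the normalization and is again constant.
\end{proof}

\end{document}
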